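\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dss}{\dot{ss}}
\newcommand{\pair}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}

\title[A generating function for the mirror Picard action]{A generating function for the mirror Picard action in the coherent-constructible correspondence}
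\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose and Williams proved that, under the coherent-constructible correspondence, tensoring with a toric line bundle $\cO(D)$ is mirror to a limit of quantized contact isotopies. The isotopies are generated by smoothings of the support function of $D$, and the limit is taken by nearby cycles. We give a short proof of their theorem. To a continuous homogeneous function $h$ we attach the compactly supported pushforward of the constant sheaf on $\{\pair{x}{\xi} \leq h(\xi)\}$. For smooth $h$ this sheaf quantizes the flow of $h$, for a support function it is the twisted polytope sheaf, and a change of variables shows that it has no vanishing cycles when $h$ varies continuously. No estimate on the derivatives of the smoothings is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

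Let $N$ and $M$ be dual lattices of rank $n$, let $\Sigma$ be a fan in $N_\bR$, and let $p: M_\bR \to T^n = M_\bR/M$ be the quotient map. The coherent-constructible correspondence (CCC) \cite{Bon06,FLTZ11,Tre10,Kuw20} describes coherent sheaves on the toric variety $X_\Sigma$ by means of inverse equivalences
$$ A: \Coh(X_\Sigma) \rightleftarrows \Sh^c_{\Lambda_\Sigma}(T^n) : B, $$
where the category on the right consists of sheaves with singular support in a Legendrian $\Lambda_\Sigma$. Under these equivalences, tensoring with a line bundle $\cO(D)$ becomes convolution with $p_!\cP(D)$, where $\cP(D)$ is the twisted polytope sheaf of $D$ \cite{FLTZ11,Zho19}.

On Fukaya categories, Hanlon \cite{Han19} and Hanlon--Hicks \cite{HH22} realized the same operation by a Hamiltonian flow. Bose and Williams \cite{BW25} found a version of this for sheaves, valid for every fan. They extend the support function $\varphi_D$ to a function $\varphi$ on $N_\bR$, and mollify it to get homogeneous functions $\varphi_\ep$ which are smooth away from the origin, with $\ep$ in an interval $I = (0,\ep_0)$. By the theorem of Guillermou--Kashiwara--Schapira (GKS) \cite{GKS12}, the time-one flows of these functions have a quantization $K_{D,I} \in \Sh(T^n \times T^n \times I)$. The main result of \cite{BW25} computes the action of its nearby cycles $\psi(K_{D,I})$ at $\ep = 0$.

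We reprove this result by writing the kernels down. For any continuous homogeneous function $h$ on $N_\bR$, put
\begin{equation}\label{eq:formula}
\cP_h := \pi_! \, \bC_{\{(x,\xi) \,:\, \pair{x}{\xi} \leq h(\xi)\}}[n] \in \Sh(M_\bR),
\end{equation}
where $\pi: M_\bR \times N_\bR \to M_\bR$ is the projection.

\begin{Theorem}\label{thm:main}
Let $\Sigma$ be any fan and $D$ a torus-invariant Cartier divisor on $X_\Sigma$. Define $K_{D,I}$ using any continuous homogeneous extension $\varphi$ of $\varphi_D$ to $N_\bR$.
\begin{enumerate}
\item For every $\cF \in \Sh(T^n)$ there is a natural isomorphism
$$ \psi(K_{D,I}) \circ \cF \cong (p_! \cP_\varphi) * \cF. $$
If $\Sigma$ is complete, then $\cP_\varphi \cong \cP(D)$.
\item For every $\cF \in \Sh^c_{\Lambda_\Sigma}(T^n)$, whether or not $\Sigma$ is complete,
$$ \psi(K_{D,I}) \circ \cF \cong (p_! \cP(D)) * \cF \cong A(\cO(D) \otimes B(\cF)). $$
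\end{enumerate}
\end{Theorem}

This contains \cite[Thm.~1.1]{BW25}, whose complete and noncomplete cases are Theorems 4.18 and 4.22 of that paper. In the noncomplete case \cite{BW25} takes $\varphi$ to be the support function of a divisor $D_c$ on an auxiliary complete fan, and then $\cP_\varphi \cong \cP(D_c)$; see Remark~\ref{rem:noncomplete}.

The proof rests on three observations about (\ref{eq:formula}). When $h$ is smooth, $h(\xi) - \pair{x}{\xi}$ is a generating function for the image of a cotangent fiber under the flow of $h$, so $\cP_h$ gives the GKS kernel. When $h$ varies continuously, the substitution $x \mapsto x + h(\xi)\xi$ over the unit sphere removes $h$ from the inequality, so nearby cycles are computed by setting $\ep = 0$. When $h$ is a support function, covering $N_\bR$ by the cones of the fan turns $\cP_h$ into the \v{C}ech complex that defines $\cP(D)$.

The only earlier proof we know is that of \cite{BW25}. It studies the derivatives $d\varphi_\ep$, which do not converge uniformly, and combines the resulting estimates with a singular support bound for nearby cycles \cite{NS20} to identify the limiting action on each term of a \v{C}ech complex. Further arguments commute nearby cycles with convolution, descend from $M_\bR$ to $T^n$, and reduce a general fan to a smooth complete one. These steps are not needed here, and no result of \cite{BW25} is used. Part (1) requires only basic sheaf theory from \cite{KS94} and the uniqueness statement that defines the GKS kernel. Part (2) also uses, as in \cite{BW25}, the compatibility of the CCC with tensor products.

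The ingredients have precedents. Formula (\ref{eq:formula}) is an instance of Tamarkin's Fourier transform \cite{Tam18}, and its part over the unit sphere comes from the Radon kernel studied in \cite{Gao17}. Building sheaves from generating functions is standard \cite{Gui23}, and it is used in \cite{LZ26} to write down quantizations of Hamiltonian flows on $\bR^{2n}$. The use of uniqueness to recognize a GKS kernel as a convolution kernel appears in \cite[Prop.~3.5]{BW25}. Our identification of $\cP(D)$ parallels Demazure's classical computation of the cohomology of $\cO(D)$ \cite[Sec.~3.5]{Ful93}. Finally, general theories of $C^0$ limits of GKS kernels are developed in \cite{AI22,AIKL25} using interleaving distances; we do not rely on them.

Section~\ref{sec:generalities} fixes notation and states the results we quote. Section~\ref{sec:tori} proves the first two observations above. Section~\ref{sec:main} proves the third and deduces Theorem~\ref{thm:main}.

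\section{Generalities}\label{sec:generalities}

\subsection{Sheaves and spaces}
We write $\Sh(X)$ for the unbounded derived category of sheaves of complex vector spaces on $X$, and all functors are derived \cite{KS94,Vol21}. For $Z \subseteq X$ locally closed, $\bC_Z$ is the constant sheaf on $Z$ extended by zero. A bar over a map denotes its product with an identity map.

By base change, the stalks of $f_!\bC_Z$ are the compactly supported cohomologies of the fibers of $f|_Z$. We will use that $\Gamma_c(Z;\bC) = 0$ for the following subsets $Z$ of a real vector space:
\begin{enumerate}
\item[(V1)] a closed set meeting every line of some fixed direction in a closed half-line;
\item[(V2)] a nonzero closed convex cone containing no line;
\item[(V3)] a difference $W \smallsetminus W'$ of nonempty open convex sets $W' \subseteq W$.
\end{enumerate}
The first two follow from $\Gamma_c([0,\infty);\bC) = 0$. In (V1) project along the given direction, and in (V2) use a linear function which maps $Z$ properly onto $[0,\infty)$, necessarily with convex fibers. In (V3) the map $\Gamma_c(W';\bC) \to \Gamma_c(W;\bC)$ is an isomorphism.

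Let $I = (0,\ep_0)$ and $J = [0,\ep_0)$, with inclusions $j: I \to J$ and $i: \{0\} \to J$. The nearby cycles functor is $\psi = \ol{i}^*\, \ol{j}_*: \Sh(X \times I) \to \Sh(X)$. It is unchanged if $J$ is enlarged to an open interval. We say that $\cG \in \Sh(X \times J)$ has \emph{no vanishing cycles} if $\cG \to \ol{j}_* \ol{j}^* \cG$ is an isomorphism. In that case
\begin{equation}\label{eq:novanishing}
\psi(\cG|_{X \times I}) \cong \cG|_{X \times \{0\}}.
\end{equation}

\begin{Lemma}\label{lem:novanishing}
Let $X$ and $X'$ be manifolds. A sheaf on $X \times J$ pulled back from $X$ has no vanishing cycles. The property of having no vanishing cycles is preserved by shifts and cones, by pushforward along a proper continuous map $X \times J \to X' \times J$ over $J$, and by $\ol{f}^*$ for a submersion $f: X' \to X$.
\end{Lemma}
\begin{proof}
Let $\cF \in \Sh(X)$ and let $W \subseteq X$ be open. Since intervals are contractible, the sections of the pullback of $\cF$ over $W \times [0,\delta)$ and over $W \times (0,\delta)$ both equal $\Gamma(W;\cF)$. This gives the first claim. For the second, $\ol{j}_*\ol{j}^*$ is exact, commutes with $*$-pushforward along maps over $J$, and commutes with $\ol{f}^*$ by smooth base change.
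\end{proof}

\subsection{Kernels and singular support}
A kernel $K \in \Sh(X \times X)$ acts on $\Sh(X)$ by $K \circ \cF = \pi_{1!}(K \otimes \pi_2^*\cF)$. On $M_\bR$ or $T^n$, the convolution $\cG * \cF$ is the $!$-pushforward of $\cG \boxtimes \cF$ along addition. Since $p$ is a homomorphism, $p_!$ respects convolution. If $a(x,y) = x - y$ is the difference map, the change of variables $(x,y) \mapsto (x-y,y)$ gives
\begin{equation}\label{eq:conv}
(a^*\cG) \circ \cF \cong \cG * \cF.
\end{equation}

On a manifold $X$, let $\dss(\cF)$ be the part of the singular support of $\cF$ lying in the complement $\dot{T}^*X$ of the zero section. We need the following facts, for bounded complexes only \cite[Props.~5.1.3, 5.3.3, 5.4.4, 5.4.5]{KS94}.
\begin{enumerate}
\item[(S1)] If one term of an exact triangle is constant, the other two have the same $\dss$.
\item[(S2)] If $0$ is a regular value of a smooth function $g$, then $\dss(\bC_{\{g \geq 0\}})$ consists of the positive multiples of $dg$ at the points of $\{g = 0\}$.
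\item[(S3)] If $f$ is a proper submersion, each covector in $\dss(f_!\cF)$ pulls back to a covector in $\dss(\cF)$ at some point of the fiber.
\item[(S4)] If $f$ is a submersion, $\dss(f^*\cF)$ consists of the pullbacks of the covectors in $\dss(\cF)$.
\end{enumerate}

\subsection{Quantized contact isotopies}\label{sec:GKS}
Let $U \subseteq \bR^k$ be open and contractible. Let $\{\Phi_u\}_{u \in U}$ be a smooth family of homogeneous symplectomorphisms of $\dot{T}^*X$ such that $\Phi_{u_0}$ is the identity for some $u_0 \in U$. Writing $\alpha$ for the Liouville form, set
$$ L = \big\{ \big(\Phi_u(y;\zeta),\ (y;-\zeta),\ (u; -\alpha(\partial_u \Phi_u(y;\zeta)))\big) \ :\ (y;\zeta) \in \dot{T}^*X,\ u \in U \big\}. $$
By \cite[Thm.~3.7, Rem.~3.9]{GKS12}, there is up to isomorphism exactly one locally bounded $K \in \Sh(X \times X \times U)$ such that
\begin{equation}\label{eq:GKS}
K|_{u = u_0} \cong \bC_{\Delta_X} \qquad \text{and} \qquad \dss(K) \subseteq L.
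\end{equation}
This is the GKS kernel of the family.

\subsection{The coherent-constructible correspondence}
Let $D$ be a torus-invariant Cartier divisor on $X_\Sigma$ with Cartier data $\{m_\sigma\}_{\sigma \in \Sigma}$, in the conventions of \cite{CLS11}. Its support function $\varphi_D: |\Sigma| \to \bR$ equals $\pair{m_\sigma}{-}$ on $\sigma$. Put
$$ W_\sigma := \Int(m_\sigma + \sigma^\vee) = \{x \in M_\bR \,:\, \pair{x - m_\sigma}{\xi} > 0 \text{ for all nonzero } \xi \in \sigma\}. $$
The equivariant functor of \cite[Thm.~3.4]{FLTZ11} is defined for any fan. It takes the pushforward of $\cO(D)$ from the affine chart of $\sigma$ to $\bC_{W_\sigma}[n]$, and takes restriction to the chart of a face $\tau$ to the inclusion $\bC_{W_\sigma} \subseteq \bC_{W_\tau}$, shifted by $n$. The twisted polytope sheaf is the image of $\cO(D)$. If $\sigma_1, \dotsc, \sigma_r$ are the maximal cones, it is therefore the \v{C}ech complex
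\begin{equation}\label{eq:cech}
\cP(D) = \Big( \bigoplus_{k} \bC_{W_{\sigma_k}} \to \bigoplus_{k < l} \bC_{W_{\sigma_k \cap \sigma_l}} \to \cdots \Big),
\end{equation}
with its first term in degree $-n$.

The Legendrian $\Lambda_\Sigma$ is the boundary at infinity of $\bigcup_{\sigma} p(\sigma^\perp) \times (-\sigma) \subseteq T^n \times N_\bR = T^*T^n$, and $\Sh^c_{\Lambda_\Sigma}(T^n)$ denotes the compact objects among the sheaves with singular support in this set. For any fan, $A$ is the equivalence of \cite[Thm.~1.2]{Kuw20}. Its ind-extension takes the $!$-tensor product to convolution \cite[Rem.~12.12]{Kuw20}, and takes $\cO(D) \otimes \omega_{X_\Sigma}$ to $p_!\cP(D)$ (\cite[Lem.~14.5]{Kuw20} and \cite[Thm.~2.4]{Tre10}). Here $\omega_{X_\Sigma}$ is the dualizing complex. Since $(\cO(D) \otimes \omega_{X_\Sigma}) \otimes^! \cE \cong \cO(D) \otimes \cE$, we have
\begin{equation}\label{eq:CCC}
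A(\cO(D) \otimes B(\cF)) \cong (p_!\cP(D)) * \cF \qquad \text{for } \cF \in \Sh^c_{\Lambda_\Sigma}(T^n).
\end{equation}
This is all we use about $A$ and $B$.

\section{GKS kernels on tori}\label{sec:tori}

In this section we show that (\ref{eq:formula}) computes the GKS kernels of translation-invariant flows on $T^n$, together with their nearby cycles. No fan is involved. Fix an inner product on $N_\bR$, use it to identify $N_\bR$ with $M_\bR$, and let $S \subset N_\bR$ be the unit sphere.

By a \emph{family} over a parameter space $U$ we mean a continuous function $h: N_\bR \times U \to \bR$, written $h_u(\xi)$, such that $h_u(\lambda\xi) = \lambda h_u(\xi)$ for $\lambda \geq 0$. We call it \emph{smooth} if it is smooth where $\xi \neq 0$. Set
$$ Z_h := \{(x,\xi,u) \in M_\bR \times N_\bR \times U \,:\, \pair{x}{\xi} \leq h_u(\xi)\}, \qquad \cP_h := \pi_!\bC_{Z_h}[n] \in \Sh(M_\bR \times U), $$
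where $\pi$ always denotes the projection that forgets $\xi$. The complex $\cP_h$ is bounded, and by base change its formation commutes with restricting the parameter $u$.

Let $Y_h$ be the part of $Z_h$ where $\xi \in S$. The closed subset $\{\xi = 0\}$ of $Z_h$ is $M_\bR \times U$, and its complement is $Y_h \times \bR_{>0}$ by homogeneity. This gives an exact triangle
\begin{equation}\label{eq:triangle}
\pi_!\bC_{Y_h}[n-1] \to \cP_h \to \bC_{M_\bR \times U}[n].
\end{equation}

As in the definition of $\Lambda_\Sigma$, we let $\xi \in N_\bR$ label the covector $-\xi$ (see Remark~\ref{rem:sign}). For a smooth family, the time-one flow of $h_u$ on $\dot{T}^*T^n$ is then
\begin{equation}\label{eq:flow}
\Phi_u(y; -\xi) = (y + dh_u(\xi); -\xi),
\end{equation}
where $dh_u(\xi) \in M_\bR$ is the differential in $\xi$.

\begin{Proposition}\label{prop:GKS}
Let $h$ be a smooth family over a contractible open set $U \subseteq \bR^k$, with $h_{u_0} = 0$. Then the GKS kernel of (\ref{eq:flow}) is $\ol{a}^*\, \ol{p}_!\cP_h$.
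\end{Proposition}
\begin{proof}
We check the two conditions in (\ref{eq:GKS}). Euler's identity $\pair{dh_u(\xi)}{\xi} = h_u(\xi)$ shows that
$$ L = \{ (y + dh_u(\xi),\, y,\, u;\ -\xi,\, \xi,\, \partial_u h_u(\xi)) \,:\, y \in T^n,\ \xi \neq 0,\ u \in U\}. $$

Put $g(x,\xi,u) = h_u(\xi) - \pair{x}{\xi}$, so that $Z_h = \{g \geq 0\}$. If $\|x\| > \max_S \|dh_u\|$, then $g$ decreases at a rate bounded away from zero as $\xi$ moves in the direction $x$. By (V1), the stalk of $\cP_h$ at such a point $(x,u)$ is zero. Hence $\ol{p}_!\cP_h$ is locally a finite sum of translates of $\cP_h$. It also follows that $\cP_h|_{u = u_0}$ is supported at $x = 0$, where its stalk is $\Gamma_c(N_\bR;\bC)[n] \cong \bC$. Applying $a^*p_!$ to this skyscraper gives the constant sheaf on the diagonal, which is the first condition.

Now restrict $g$ to $M_\bR \times S \times U$, where it has no critical points since $\partial_x g = -\xi$. By (\ref{eq:triangle}) and (S1)--(S3), every covector in $\dss(\cP_h)$ at $(x,u)$ is a positive multiple of $(-\xi, \partial_u h_u(\xi))$, for some $\xi \in S$ at which both $g$ and its derivative along $S$ vanish. The vanishing of the derivative says that $dh_u(\xi) - x$ annihilates $T_\xi S$. By Euler's identity, the vanishing of $g$ says that it annihilates $\xi$. Thus $x = dh_u(\xi)$. Absorbing the positive multiple into $\xi$, we get
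$$ \dss(\cP_h) \subseteq \{ (dh_u(\xi),\, u;\ -\xi,\, \partial_u h_u(\xi)) \,:\, \xi \neq 0,\ u \in U \}. $$
By local finiteness the same bound holds for $\ol{p}_!\cP_h$, with $dh_u(\xi)$ read modulo $M$. Then (S4) gives $\dss(\ol{a}^*\,\ol{p}_!\cP_h) \subseteq L$.
\end{proof}

The passage to the limit requires no differentiability.

\begin{Proposition}\label{prop:limit}
For any family $h$ over $J$, the sheaf $\ol{p}_!\cP_h \in \Sh(T^n \times J)$ has no vanishing cycles.
\end{Proposition}
\begin{proof}
Apply $\ol{p}_!$ to (\ref{eq:triangle}). The third term is pulled back from $T^n$, so by Lemma~\ref{lem:novanishing} it suffices to treat $\ol{p}_!\pi_!\bC_{Y_h}$. Let $Y = \{(x,\xi) \in M_\bR \times S : \pair{x}{\xi} \leq 0\}$. Since $\pair{\xi}{\xi} = 1$ on $S$, we have a homeomorphism
$$ Y \times J \xrightarrow{\ \sim\ } Y_h, \qquad (x,\xi,\ep) \mapsto (x + h_\ep(\xi)\xi,\, \xi,\, \ep). $$
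It identifies $\ol{p} \circ \pi: Y_h \to T^n \times J$ with the composition
$$ Y \times J \xrightarrow{\ \ol{p}\ } T^n \times S \times J \xrightarrow{\ \theta\ } T^n \times J, \qquad \theta(y,\xi,\ep) = (y + h_\ep(\xi)\xi,\, \ep). $$
So $\ol{p}_!\pi_!\bC_{Y_h}$ is obtained by applying $\theta_!$ to the pullback of $\ol{p}_!\bC_Y \in \Sh(T^n \times S)$. The map $\theta$ is proper because $T^n \times S$ is compact, and Lemma~\ref{lem:novanishing} finishes the proof.
\end{proof}

\section{Main results}\label{sec:main}

Fix a fan $\Sigma$, a torus-invariant Cartier divisor $D$, and a continuous homogeneous function $\varphi$ on $N_\bR$ extending $\varphi_D$. Fix also a smooth function $\eta \geq 0$ on $N_\bR$ with integral one and support in the unit ball, and let $\eta_\ep(\xi) = \ep^{-n}\eta(\xi/\ep)$. The smoothings of \cite{BW25} are
\begin{equation}\label{eq:smoothing}
\varphi_\ep(\xi) := \|\xi\| \, (\eta_\ep * \varphi)(\xi/\|\xi\|) = \int_{N_\bR} \eta(v)\, \varphi(\xi - \ep\|\xi\| v)\, dv.
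\end{equation}
The first expression shows that they form a smooth family over $I$. The second shows that this extends to a continuous family $\varphi_J$ over $J$, with $\varphi_0 = \varphi$. By definition, $K_{D,I}$ is the restriction to $t = 1$ of the GKS kernel of the smooth family $t\varphi_\ep$, where $(\ep,t) \in I \times \bR$.

We first compare $\cP_\varphi$ with $\cP(D)$. For a locally closed subset $C \subseteq N_\bR$, write
$$ Z^C := Z_\varphi \cap (M_\bR \times C), \qquad \cP_\varphi^C := \pi_!\bC_{Z^C}[n]. $$

\begin{Proposition}\label{prop:polytope}
We have $\cP_\varphi^{|\Sigma|} \cong \cP(D)$. In particular, $\cP_\varphi \cong \cP(D)$ if $\Sigma$ is complete.
\end{Proposition}
\begin{proof}
For $\sigma \in \Sigma$, the fiber of $Z^\sigma$ over $x$ is $\{\xi \in \sigma : \pair{x - m_\sigma}{\xi} \leq 0\}$. This is $\{0\}$ if $x \in W_\sigma$, and is a cone as in (V2) otherwise. The restriction map $\pi_!\bC_{Z^\sigma} \to \pi_!\bC_{Z^{\{0\}}} = \bC_{M_\bR}$ therefore identifies $\pi_!\bC_{Z^\sigma}$ with the subsheaf $\bC_{W_\sigma}$, in degree zero. Restriction from $\sigma$ to a face $\tau$ commutes with these maps to $\bC_{M_\bR}$, so it becomes the inclusion $\bC_{W_\sigma} \subseteq \bC_{W_\tau}$.

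The closed cover of $Z^{|\Sigma|}$ by the sets $Z^{\sigma_k}$ gives the Mayer--Vietoris resolution
$$ 0 \to \bC_{Z^{|\Sigma|}} \to \bigoplus_k \bC_{Z^{\sigma_k}} \to \bigoplus_{k<l} \bC_{Z^{\sigma_k \cap \sigma_l}} \to \cdots. $$
We have just seen that the resolving terms are $\pi_!$-acyclic, so $\pi_!$ may be applied termwise. After shifting by $n$, the result is (\ref{eq:cech}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Consider the sheaf $\ol{a}^*\,\ol{p}_!\cP_{\varphi_J}$ on $T^n \times T^n \times J$. By Proposition~\ref{prop:GKS}, applied to $t\varphi_\ep$ and restricted to $t = 1$, its restriction over $I$ is $K_{D,I}$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:novanishing} it has no vanishing cycles. So (\ref{eq:novanishing}) gives
$$ \psi(K_{D,I}) \cong a^* p_! \cP_\varphi, $$
and (1) follows from (\ref{eq:conv}) and Proposition~\ref{prop:polytope}.

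(2) The second isomorphism is (\ref{eq:CCC}). For complete $\Sigma$ the first is contained in (1). In general, let $V = N_\bR \smallsetminus |\Sigma|$. Proposition~\ref{prop:polytope} gives an exact triangle $\cP_\varphi^V \to \cP_\varphi \to \cP(D)$, so we must show that $(p_!\cP_\varphi^V) * \cF = 0$. By (\ref{eq:CCC}) for the zero divisor, $\cF \cong (p_!\cP(0)) * \cF$. By (\ref{eq:cech}) it is thus enough to show that $\cP_\varphi^V * \bC_W = 0$ for $W = \Int(\sigma^\vee)$ and $\sigma \in \Sigma$.

Up to a shift, the stalk of this sheaf at $x$ is the compactly supported cohomology of
$$ \{(y,\xi) \in W \times V \,:\, \pair{x-y}{\xi} \leq \varphi(\xi)\}. $$
The fiber of this set over $\xi \in V$ is $W \smallsetminus W'$, where $W' = \{y \in W : \pair{y}{\xi} < \pair{x}{\xi} - \varphi(\xi)\}$. Since $\xi \notin \sigma = (\sigma^\vee)^\vee$, the function $\pair{-}{\xi}$ is unbounded below on $W$, so $W'$ is nonempty. By (V3) every fiber has zero compactly supported cohomology, and hence the stalk vanishes.
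\end{proof}

\begin{Remark}\label{rem:noncomplete}
For noncomplete $\Sigma$, the extension used in \cite{BW25} is $\varphi = \varphi_{D_c}$, where $D_c$ is a divisor on a smooth completion of a smooth refinement of $\Sigma$. Then $K_{D,I} = K_{D_c,I}$, and part (1) gives $\psi(K_{D,I}) \circ \cF \cong (p_!\cP(D_c)) * \cF$ for all $\cF \in \Sh(T^n)$. This is how the first formula of \cite[Thm.~1.1]{BW25} is to be read in that case, as twisted polytope sheaves are defined there only for complete fans. The action on arbitrary sheaves depends on the extension, and part (2) shows that the action on $\Sh^c_{\Lambda_\Sigma}(T^n)$ does not.
\end{Remark}

\begin{Remark}\label{rem:sign}
In (\ref{eq:flow}) the covector $-\xi$ moves with velocity $dh(\xi)$. This is the convention with which the theorem is proved in \cite[Props.~4.7, 4.13]{BW25}. Letting $+\xi$ move with this velocity, as in the notation of \cite[Prop.~3.2]{BW25}, amounts to replacing $h(\xi)$ by $-h(-\xi)$. Our argument then yields the twisted polytope sheaf of the same Cartier data on the fan $-\Sigma$. The sign in (\ref{eq:flow}) is thus dictated by the sign in $\Lambda_\Sigma$.
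\end{Remark}

\begin{Remark}
The proof gives somewhat more than was stated. The family (\ref{eq:smoothing}) may be replaced by any smooth family converging to $\varphi$ uniformly on $S$. Omitting $p_!$ throughout proves part (1) on $M_\bR$, which is the equivariant statement \cite[Thm.~4.17]{BW25}; the map $\theta$ is still proper, being a homeomorphism followed by the projection along $S$. Finally, if $\circ_I$ denotes the integral transform with parameter in $I$, then
$$ \psi(K_{D,I} \circ_I \cF) \cong (p_!\cP_\varphi) * \cF \qquad \text{for every } \cF \in \Sh(T^n). $$
Indeed, $\theta$ commutes with translations of $T^n$, so $\theta_!$ commutes with convolution by $\cF$ along $T^n$. The proof of Proposition~\ref{prop:limit} therefore shows that $(\ol{p}_!\cP_{\varphi_J}) * \cF$ has no vanishing cycles. This removes the constructibility hypothesis from \cite[Rem.~4.20]{BW25}, where such an extension was anticipated.
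\end{Remark}

\end{document}
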